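\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\eR}{\hat{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Pn}{\mathcal{P}_n^{(k)}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}

\title{On the multicolor size-Ramsey number of tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-color size-Ramsey number of the $k$-uniform tight path on $n$ vertices is known to be linear in $n$. We show that the constant is polynomial in $r$. For large $n$ it is at most $r^{(k-1)^2+1}$ up to logarithmic factors, and for two colors it is at most $k^{O(k^2)}$. We also raise the exponent of $r$ in the best known lower bound from $k$ to $k\ln k-O(k)$, and from $3$ to $4$ when $k=3$.

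When there are at least as many colors as vertices we determine the order of magnitude. For $2k\le n\le r$ it is $r^k(n\min\{n,\log r\})^{k/2}$.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs ($k$-graphs) $\mG$ and $\mH$, write $\mH\to_r\mG$ if, however the edges of $\mH$ are colored with $r$ colors, some color class contains $\mG$. The \emph{$r$-color size-Ramsey number} of $\mG$ is
\[
\eR_r(\mG)=\min\{|E(\mH)|:\mH\to_r\mG\}.
\]
For graphs this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Beck~\cite{Beck} proved that it is linear in $n$ for the path $P_n$, and the dependence on $r$ is now known as well. An upper bound of Krivelevich~\cite{Kri} and a lower bound of Beke, Li and Sahasrabudhe~\cite{BLS} give
\begin{equation}\label{eq:graph}
\eR_r(P_n)=\Theta(r^2n\log r)\qquad\text{for } n\ge 200\log r.
\end{equation}

The \emph{tight path} $\Pn$ has vertex set $[n]$, and its edges are the sets of $k$ consecutive integers. Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR} showed that
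\[
\eR_2(\Pn)=O\big(n^{k-1-\alpha}(\log n)^{1+\alpha}\big),\qquad \alpha=\frac{k-2}{\binom{k-1}{2}+1},
\]
and asked whether a linear bound holds. Lu and Wang~\cite{LW} improved this to
\begin{equation}\label{eq:LW}
\eR_r(\Pn)=O_k\big(r^k(n\log n)^{k/2}\big)
\end{equation}
for large $n$. Linearity was proved by Han, Kohayakawa, Letzter, Mota and Parczyk~\cite{HKLMP} for $k=3$ and $r=2$, and by Letzter, Pokrovskiy and Yepremyan~\cite{LPY1,LPY2} for all $k$ and $r$. The constant in the latter theorem comes from an iteration of Ramsey-type arguments and is not estimated there. To our knowledge, no bound that is linear in $n$ and polynomial in $r$ was known for any $k\ge3$.

In the other direction, following work of Winter~\cite{Win} on two colors, Bal, DeBiasio and Lo~\cite{BDL} proved that for large $n$
\begin{equation}\label{eq:BDL}
\eR_r(\Pn)=\Omega_k(r^kn).
\end{equation}
They also showed that $\eR_r(\Pn)=\Theta_k(r^{n-k})$ for $k<n\le 2k$. In this paper we improve both the upper and the lower bound for long paths, and we find the order of $\eR_r(\Pn)$ whenever $2k\le n\le r$.

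\section{Results and open problems}

Throughout, $\log$ denotes the logarithm to base $2$.

\subsection{An upper bound for long paths}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that for all $k\ge3$, $r\ge2$ and $n\ge n_0(k,r)$,
\[
\eR_r(\Pn)\le \big(Ck^{11}\,r\log^7r\big)^{(k-1)^2+1}\,n .
\]
Moreover, there is a $k$-graph with at most this many edges in which every subgraph with at least a $1/r$ fraction of the edges contains $\Pn$.
\end{thm}

In the two-color setting of~\cite{DLMR} this gives $\eR_2(\Pn)\le k^{O(k^2)}n$ for large $n$. The proof is independent of~\cite{HKLMP,LPY1,LPY2}, where the hosts are built from powers of expander graphs. Our host is essentially a random induced subgraph of a Ramanujan complex. For graph paths, Ramanujan graphs were used as hosts by Alon and Chung~\cite{AC}.

\subsection{Lower bounds}

Since $r^k$ appears in \eqref{eq:graph}, \eqref{eq:LW} and \eqref{eq:BDL}, one might expect \eqref{eq:BDL} to be sharp up to logarithmic factors. This is false for every $k\ge3$. Let
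\[
\gamma_k=1+\Big\lceil k\Big(\frac12+\frac13+\dots+\frac1k\Big)\Big\rceil ,
\]
so that $\gamma_3=4$, $\gamma_4=6$ and $\gamma_k=k\ln k-O(k)$.

\begin{thm}\label{thm:lower}
Fix $k\ge3$. For all $r\ge2$ and $n\ge2k$,
\[
\eR_r(\Pn)=\Omega_k\big(\min\{r^{\gamma_k}n,\ r^{k-1}n^2\}\big).
\]
\end{thm}

Thus for $n\ge n_0(r)$ we have
\[
\Omega(r^4n)\le \eR_r(\mathcal{P}_n^{(3)})\le r^{5+o(1)}n,
\]
and no bound of the form $r^{O(k)}n$ holds in general. We have not been able to determine the exponent of $r$ for long paths, even for $k=3$.

\begin{ques}
Is $\eR_r(\Pn)=r^{\binom k2+1+o(1)}n$ when $k$ is fixed and $n\ge n_0(k,r)$?
\end{ques}

This exponent agrees with \eqref{eq:graph} for $k=2$ and with Theorem~\ref{thm:lower} for $k=3$. It is the exponent one would get if the complexes of Section~\ref{sec:upper} could be used with $q=r^{1+o(1)}$ instead of $q=r^{2+o(1)}$.

\subsection{Many colors}

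When $r\ge n$ we can give a complete answer. In this range the construction of Lu and Wang is optimal up to a constant factor, including its power of the logarithm.

\begin{thm}\label{thm:many}
Fix $k\ge3$. For $2k\le n\le r$,
\[
\eR_r(\Pn)=\Theta_k\Big(r^k\big(n\min\{n,\log r\}\big)^{k/2}\Big).
\]
For $k=3$ the same holds whenever $6\le n\le r^2/\log^3r$.
\end{thm}

\begin{ques}
Does this formula hold up to $n=r^{2-o(1)}$ for every $k$?
\end{ques}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and all lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:many} completes the proof of Theorem~\ref{thm:many}.

We identify a $k$-graph with its edge set. The classes of a $k$-partite $k$-graph $\mH$ are $V_1,\dots,V_k$, with indices read modulo $k$. A \emph{face} is a subset of an edge, possibly empty. Its \emph{type} is the set of indices of the classes it meets, and its degree $\deg_\mH$ is the number of edges containing it. A \emph{panel} is a face of size $k-1$, and $\partial\mH$ is the set of panels. We call $\mH$ \emph{$d$-thick} if it is nonempty and all its panels have degree at least $d$. If $\mH$ has no $d$-thick subgraph, then
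\begin{equation}\label{eq:peel}
|\mH|\le\sum_{\sigma\in\partial\mH}\min\{\deg_\mH(\sigma),d\}\le d\,|\partial\mH| .
\end{equation}
Indeed, we can empty $\mH$ by repeatedly choosing a panel that lies in fewer than $d$ remaining edges and deleting those edges.

\section{An upper bound for long paths}\label{sec:upper}

We need three auxiliary results. The first finds a long tight path in a $k$-graph all of whose thick subgraphs are large. The other two are used to construct such a $k$-graph.

\subsection{Finding a path}

A \emph{walk} in a $k$-partite $k$-graph is a sequence $v_1,\dots,v_t$ with $t\ge k$ and $v_i\in V_i$ in which any $k$ consecutive terms form an edge. It is \emph{reduced} if $v_{i+k}\ne v_i$ for all $i$.

\begin{prop}\label{prop:path}
For all positive integers $k\ge3$, $\Lambda$ and $\Delta$ there is an integer $g$ with the following property. Let $d$ and $n$ be positive integers, and let $\mG$ be a $k$-partite $k$-graph with maximum degree at most $\Delta$ and $0<|\mG|\le2^\Lambda n$. Suppose that
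\begin{enumerate}[(i)]
\item $|\mG|\ge2^{35}k^4\Lambda^2d\,|\partial\mG|$;
\item every $d$-thick subgraph of $\mG$ covers at least $n$ vertices of each class;
\item no reduced walk with at most $g$ terms repeats a vertex.
\end{enumerate}
Then $\mG$ contains $\Pn$.
\end{prop}

\begin{proof}
Set
\[
b=2^{11}k^4\Lambda^2,\qquad D=2^{22}bd,\qquad J=\lceil\log(16b\sqrt\Delta)\rceil,\qquad g=(J+1)b .
\]

\emph{Step 1: an expanding subgraph.} We choose a minimal subgraph with respect to a slowly varying density condition, as in~\cite{KS,Kri}. For $\mF\subseteq\mG$ let
\[
\phi(\mF)=\sum_{\sigma\in\partial\mF}\min\{\deg_\mF(\sigma),D\}.
\]
By (ii) and \eqref{eq:peel}, $\phi(\mF)\ge|\mF|$ whenever $|\mF|<n$. By (i), $\phi(\mG)\le|\mG|/4$, and so $|\mG|\ge n$. For $n\le t\le2^\Lambda n$ put
\[
\omega(t)=\frac12-\frac{\log(t/n)}{4\Lambda}\in\Big[\frac14,\frac12\Big].
\]
Let $\mF\subseteq\mG$ be minimal subject to $|\mF|\ge n$ and $\phi(\mF)\le\omega(|\mF|)|\mF|$. Write $f=|\mF|$ and $\omega=\omega(f)$. Every proper subgraph $\mF'$ of $\mF$ satisfies
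\begin{equation}\label{eq:minimal}
\phi(\mF')\ge\omega|\mF'|,\qquad\text{and}\qquad \phi(\mF')\ge\Big(\omega+\frac1{4\Lambda}\Big)|\mF'|\quad\text{if }|\mF'|\le f/2 .
\end{equation}

If a panel of $\mF$ had degree $a\le D$, deleting its edges would leave a subgraph $\mF'$ with $\phi(\mF')\le\omega f-a<\omega|\mF'|$. Hence $\mF$ is $D$-thick and $D|\partial\mF|=\phi(\mF)\le f$. By (ii) and \eqref{eq:peel},
\begin{equation}\label{eq:small}
\text{any fewer than $n$ vertices of one class meet at most $d|\partial\mF|\le df/D$ edges of $\mF$.}
\end{equation}

Consider a partition $\mF=\mF_1\cup\mF_2$ with $|\mF_1|\le f/2$, and let $d_1(\sigma)$ and $d_2(\sigma)$ be the degrees of a panel $\sigma$ in the two parts. By \eqref{eq:minimal},
\begin{equation}\label{eq:cut}
2\sum_\sigma\frac{d_1(\sigma)d_2(\sigma)}{d_1(\sigma)+d_2(\sigma)}\ge\sum_\sigma\min\{d_1(\sigma),d_2(\sigma)\}\ge\phi(\mF_1)+\phi(\mF_2)-\phi(\mF)\ge\frac{|\mF_1|}{4\Lambda}.
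\end{equation}

\emph{Step 2: a random walk.} For $h:\mF\to\mathbb R$ write $\|h\|^2=\frac1f\sum_xh(x)^2$. Let $E_i$ be the transition matrix of the following move: replace the class-$i$ vertex of an edge by a uniformly random vertex that completes the other $k-1$ vertices to an edge of $\mF$. Each $E_i$ is an orthogonal projection. By \eqref{eq:cut}, the symmetric Markov chain $\frac1k\sum_iE_i$ has conductance $\Phi\ge1/(8k\Lambda)$. Cheeger's inequality~\cite{SJ} says that its spectral gap is at least $\Phi^2/2$. So for every $h$ of mean zero there is an $i$ with $\|h-E_ih\|^2\ge\|h\|^2/(128k^2\Lambda^2)$.

Put $h_{k+1}=h$ and $h_l=E_lh_{l+1}$ for $l=k,\dots,1$. Since $h_i$ lies in the range of $E_i$,
\[
\|h\|^2-\|h_1\|^2=\sum_{l=1}^k\|h_{l+1}-h_l\|^2\ge\frac{\|h-h_i\|^2}{k}\ge\frac{\|h-E_ih\|^2}{k}\ge\frac{\|h\|^2}{128k^3\Lambda^2}.
\]
Therefore $P=(E_1\cdots E_k)^{b/k}$ satisfies $\|Ph\|\le e^{-8}\|h\|\le2^{-5}\|h\|$ for all $h$ of mean zero.

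A step of $P$ consists of $b$ moves, and we call it a \emph{block}. The \emph{vertices} of the block are the $b$ vertices chosen in these moves. The block is \emph{reduced} if no vertex is replaced by itself, which has probability at least $1-b/D$. Let $Q(x,y)$ be the probability that the block started at $x$ is reduced and ends at $y$. Then $0\le Q\le P$ entrywise. Splitting $Ph$ into its mean and the rest, we obtain
\begin{equation}\label{eq:contract}
\|\one_\mA Qh\|\le\tfrac1{16}\|h\|\qquad\text{for all $h\ge0$ and all $\mA\subseteq\mF$ with $|\mA|\le2^{-10}f$.}
\end{equation}

\emph{Step 3: a potential function.} For a vertex set $U$, let $a_U(x)$ be the probability that the block started at $x$ is reduced and has a vertex in $U$. Suppose that $|U|<n$. Every move preserves the uniform distribution on $\mF$, so by \eqref{eq:small} the mean of $a_U$ is at most $bd/D=2^{-22}$. Hence $\|a_U\|\le2^{-11}$. Consider the monotone map
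\[
T(u)=a_U+\big(8Qu-\tfrac14\big)_+
\]
on nonnegative functions. If $\|u\|\le2^{-10}$, then $\mA=\{x:Qu(x)>2^{-5}\}$ has at most $2^{-10}f$ elements, and \eqref{eq:contract} gives $\|T(u)\|\le2^{-11}+\frac12\|u\|\le2^{-10}$. So the iterates $T^j(0)$ increase to a function $u_U$ with
\begin{equation}\label{eq:fixed}
u_U=a_U+\big(8Qu_U-\tfrac14\big)_+,\qquad \|u_U\|\le2^{-10}.
\end{equation}
Note that $u_\emptyset=0$ and that $u_U$ increases with $U$. The value $u_U(x)$ measures the danger that a walk started at $x$ is forced into $U$.

Let $Y$ be the vertex set of a reduced block ending at $y$, and suppose that $|U\cup Y|<n$. We claim that
\begin{equation}\label{eq:stable}
u_{U\cup Y}(y)\le u_U(y)+\tfrac18 .
\end{equation}
Let $z=u_{U\cup Y}-u_U\ge0$, $\mA=\{x:Qu_{U\cup Y}(x)>2^{-5}\}$ and $M=8\cdot\one_\mA Q$. By \eqref{eq:fixed} we have $z\le a_Y+Mz$, and by \eqref{eq:contract} we have $\|Mh\|\le\frac12\|h\|$ for $h\ge0$. The mean of $a_Y$ is at most $b^2\Delta/f$, so $\|z\|\le2\|a_Y\|\le2b\sqrt{\Delta/f}$. Also
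\[
z\le\sum_{j=0}^{J-1}M^ja_Y+M^Jz .
\]
If $M^ja_Y(y)>0$, then $Y$ followed by some $j+1$ further reduced blocks is a reduced walk with $(j+2)b$ terms and a repeated vertex. By (iii) this is impossible for $j<J$. Thus
\[
z(y)\le\sqrt f\,\|M^Jz\|\le2^{1-J}b\sqrt\Delta\le\tfrac18,
\]
which proves \eqref{eq:stable}.

\emph{Step 4: the path.} We grow a tight path one block at a time, so that its vertex set $U$ and its last edge $x$ satisfy $u_U(x)\le\frac14$. At the start, $U=\emptyset$ and $x$ is an arbitrary edge, which is not part of the path.

Suppose that $|U|<n$. By \eqref{eq:fixed}, $a_U(x)\le\frac14$ and $Qu_U(x)\le\frac1{16}$. By Markov's inequality, the probability that the block from $x$ is reduced and ends at an edge $y$ with $u_U(y)>\frac18$ is at most $\frac12$. Since $b/D+\frac14+\frac12<1$, some reduced block from $x$ avoids $U$ and ends at an edge $y$ with $u_U(y)\le\frac18$. Its vertices are distinct by (iii), and we append them to the path. Either the path now has at least $n$ vertices, or \eqref{eq:stable} allows us to continue.
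\end{proof}

\subsection{Random subsets of projective planes}

For the rest of this section $k\ge3$, $q$ is a power of $4$, and
\[
L=\log q,\qquad p=\frac1{4\sqrt q},\qquad d=4kL^5 .
\]
Let $Z$ be a set of points and lines of a projective plane of order $q$. Call $Z$ \emph{good} if every nonempty subgraph of the incidence graph with all vertices in $Z$ and minimum degree at least $d$ has more than $4kq$ points and more than $4kq$ lines. In the whole plane such a conclusion needs minimum degree about $\sqrt q$, as subplanes show. We prove that random sampling removes this obstruction. The proof describes sets by small fingerprints, as in~\cite{KW} and in the subsampling arguments of~\cite{BHHS}.

\begin{lem}\label{lem:plane}
There is an absolute constant $q_0$ such that for $q\ge q_0$ the following holds. If $Z$ contains each point and each line independently with probability $p$, then $Z$ is good with probability at least $1-q^{-10}$.
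\end{lem}

\begin{proof}
For a set $A$ of points, let $R_t(A)$ be the set of all lines that contain at least $t$ points of $A$. Put $\delta=kL^4$. We first show that if $2\delta<t\le d$ is an integer and $R_t(A)\ne\emptyset$, then there are a nonempty set $A_0\subseteq A$ and a positive integer $u$ with
\begin{equation}\label{eq:finger}
|A_0|\le\frac{|A|}{200L},\qquad R_t(A)\subseteq R_u(A_0)\subseteq R_{t-2\delta}(A).
\end{equation}
Put each point of $A$ in $A_0$ independently with probability $\beta=1/(400L)$, and let $u=\lceil\beta(t-\delta)\rceil$. The size bound holds with probability at least $\frac12$. By Chernoff's inequality, a given line violates one of the inclusions with probability at most $\exp(-\beta\delta^2/(2d))=\exp(-kL^2/3200)<q^{-3}$. So a suitable $A_0$ exists, and it is nonempty because $R_u(A_0)$ is.

Fix an ordering of the lines. For a nonempty set $A_0$ of points and positive integers $u$ and $b\le|R_u(A_0)|$, let $B=B(A_0,u,b)$ consist of the first $b$ lines of $R_u(A_0)$. Let $W=W(A_0,u,b)$ be the set of points lying on at least $40k\sqrt q$ lines of $B$. These sets do not depend on $Z$. A binomial variable with mean $\mu$ exceeds $2\mu+t$ with probability at most $e^{-t}$. So with probability at least $1-8q^3\sum_{a\ge1}(2q^2)^aq^{-20a}\ge1-\frac12q^{-10}$, all these sets satisfy
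\begin{equation}\label{eq:event}
|B\cap Z|\le2p|B|+20L|A_0|,\qquad |W\cap Z|\le2p|W|+20L|A_0| .
\end{equation}
Assume that \eqref{eq:event} holds, and that it also holds with points and lines interchanged. We show that $Z$ is good.

Let $t_j=2+3\delta j$, and note that $t_{L+1}\le d-2\delta$. We prove by induction on $j=0,\dots,L+1$ that
\begin{equation}\label{eq:rich}
|R_{t_j}(A)|\le\sqrt q\,|A|\qquad\text{for every set of points $A\subseteq Z$ with $|A|\le\min\{4^j,4kq\}$.}
\end{equation}
This is clear for $j=0$. Suppose that it holds for $j-1$ and that $A$ violates it for $j$. Take $A_0$ and $u$ from \eqref{eq:finger} with $t=t_j$, put $b=\sqrt q\,|A|$, and consider the corresponding sets $B$ and $W$. The average number of lines of $B$ through a point is at most $b/q\le4k\sqrt q$. The incidence matrix has second singular value $\sqrt q$, so the squared deviations from this average sum to at most $qb$. Hence $|W|\le b/100$, and \eqref{eq:event} gives
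\[
|A\cap W|\le\frac{|A|}{200}+\frac{|A|}{10}\le\frac{|A|}4 .
\]
There are at most $40k\sqrt q\,|A|\le\delta b/2$ incidences between $A\setminus W$ and $B$. So at least half of the lines of $B$ contain at most $\delta$ points of $A\setminus W$. As $B\subseteq R_{t_j-2\delta}(A)$, we get
\[
|R_{t_{j-1}}(A\cap W)|\ge b/2>\sqrt q\,|A\cap W|,
\]
contrary to the induction hypothesis. This proves \eqref{eq:rich}.

Now take a subgraph as in the definition of a good set, with point set $A$ and line set $A^*$. By duality assume that $|A|\le|A^*|$, and suppose that $|A|\le4kq$. Apply \eqref{eq:finger} with $t=d$. Then $A^*\subseteq R_u(A_0)\cap Z$, and $|R_u(A_0)|\le\sqrt q\,|A|$ by \eqref{eq:rich} with $j=L+1$. Now \eqref{eq:event} gives $|A^*|\le|A|/2+|A|/10$, a contradiction.
\end{proof}

\subsection{Ramanujan complexes}

We recall the building $\mB$ of $\mathrm{PGL}_k(\mathbb F_q((y)))$; see~\cite[Section~2]{LSV2}. Its vertices are the $\mathbb F_q[[y]]$-lattices in $\mathbb F_q((y))^k$, taken up to scaling. Its chambers, which we regard as the edges of a $k$-graph, are the chains
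\[
M_1\supset M_2\supset\dots\supset M_k\supset yM_1
\]
in which every inclusion has index $q$. This $k$-graph is $k$-partite, and passing to a sublattice of index $q$ raises the class by one. The link of a vertex is the complex of flags of subspaces of $\mathbb F_q^k$. Any two chambers are joined by a sequence of chambers in which consecutive ones share a panel. The Hecke operator $A_1$ sums a function over the neighbors of a vertex in the next class, and it commutes with its adjoint.

We use the following theorem of Lubotzky, Samuels and Vishne~\cite[Sections~4 and~6]{LSV2} about the lattice of Cartwright and Steger. It builds on~\cite{LSV1}. The Jacquet--Langlands correspondence used there is proved in~\cite{BR}.

\begin{thm}[\cite{LSV2}]\label{thm:LSV}
Let $R=\mathbb F_q[y,1/y,1/(1+y)]$. There is a subgroup $\Gamma$ of $\mathrm{PGL}_k(\mathbb F_q((y)))$, acting simply transitively on the vertices of $\mB$, and an embedding $\Gamma\le\mathrm{GL}_{k^2}(R)$ with the following property. For a nonzero proper ideal $I$ of $R$, let $\Gamma(I)$ be the kernel of reduction modulo $I$. Then $\Gamma(I)\backslash\mB$ is a Ramanujan complex. In particular, each eigenvalue of $A_1$ on the $\Gamma(I)$-invariant functions has absolute value either equal to $\frac{q^k-1}{q-1}$ or at most $kq^{(k-1)/2}$.
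\end{thm}

\begin{lem}\label{lem:complex}
For every $g$ and every $n\ge n_0(k,q,g)$ there is a $k$-partite $k$-graph $\mX$ with $N$ vertices in each class, where $qn\le N\le2qn$, such that
\begin{enumerate}[(i)]
\item the link of each vertex of $V_i$ is the flag complex of $\mathbb F_q^k$, with the subspaces of codimension $j$ lying in $V_{i+j}$;
\item for each $i$, the bipartite graph formed by the faces of type $\{i,i+1\}$ has second singular value at most $kq^{(k-1)/2}$;
\item no reduced walk with at most $g$ terms repeats a vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $g\ge4$. Let $I=(y-\theta)$, where $\theta\in\mathbb F_q\setminus\{0,1\}$. Each element of $\Gamma$ shifts the classes cyclically. Let $\Gamma_j$ consist of the elements of $\Gamma(I^j)$ that preserve the classes. The groups $\Gamma_j$ are normal and of finite index in $\Gamma$, and their intersection is trivial. So for some $j_0$, every nonidentity element of $\Gamma_{j_0}$ moves every vertex to distance more than $g$. Each $\Gamma_j/\Gamma_{j+1}$ is a finite $2$-group, so the chain $\Gamma_{j_0}\ge\Gamma_{j_0+1}\ge\cdots$ can be refined to an infinite chain with all indices equal to $2$. For large $n$, some member $\Gamma'$ of this chain gives a quotient $\mX=\Gamma'\backslash\mB$ of the required size. The quotient map is a covering, so (i) holds.

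Every $\Gamma_j$-invariant function is a sum of functions $v\mapsto\zeta^{i(v)}h(v)$, where $\zeta^k=1$, $i(v)$ is the class of $v$, and $h$ is $\Gamma(I^j)$-invariant. This twist multiplies the eigenvalues of $A_1$ by $\zeta$. Hence the eigenvalue statement of Theorem~\ref{thm:LSV} holds for every $\Gamma_j$, and so for $\Gamma'$. Since $A_1$ is normal, it also holds for the singular values of the graphs in (ii). These graphs are connected and $\frac{q^k-1}{q-1}$-regular, so (ii) follows.

A reduced walk in $\mX$ lifts to a reduced walk in $\mB$. By the choice of $j_0$, it suffices for (iii) to show that a reduced walk in $\mB$ never repeats a vertex. Represent it by lattices $M_1\supset M_2\supset\cdots$, each of index $q$ in the previous one. The lattices $M_{i+k}$ and $yM_i$ are distinct, and both contain $yM_{i+1}$ with index $q$. Thus $M_{i+k}\cap yM_i=yM_{i+1}$. It follows that $z\in M_i\setminus M_{i+1}$ implies $yz\in M_{i+k-1}\setminus M_{i+k}$. Iterating, we get $y^tz\notin M_{i+t(k-1)+1}\supseteq M_{i+tk}$ for $t\ge1$. So $M_{i+tk}\ne y^tM_i$, and the $i$th and $(i+tk)$th vertices of the walk are different.
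\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:upper}.}
Let $q$ be the least power of $4$ with $q\ge q_0$ and $\sqrt q\ge2^{41}k^{10}rL^7$. Then $\sqrt q\le Ck^{11}r\log^7r$ for an absolute constant $C$. Put $\Lambda=k^2L$ and $\Delta=2q^{\binom k2}$. Take $g$ from Proposition~\ref{prop:path} and $\mX$ from Lemma~\ref{lem:complex}. Each panel of $\mX$ has degree $q+1$, and each vertex has degree $\prod_{j=1}^k\frac{q^j-1}{q-1}\le\Delta$.

Let $Z$ contain each vertex independently with probability $p$. If a face misses exactly two classes and these are cyclically consecutive, then its link is the incidence graph of a projective plane of order $q$. Call such a face \emph{bad} if the part of $Z$ in this plane is not good. Let $\mH$ consist of the edges of $\mX$ that lie in $Z$ and contain no bad face.

An edge $x$ contains $k$ faces that could be bad, and it has two vertices in the link of each. By Lemma~\ref{lem:plane},
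\[
\Pr(x\notin\mH\mid x\subseteq Z)\le kq^{-10}p^{-2}\le\tfrac1{10}.
\]
Both $|\mH|$ and the number of panels inside $Z$ are sums of indicators, each of which is correlated with only $O_{k,q}(1)$ others. By Chebyshev's inequality, for large $n$ we may fix $Z$ so that
\[
\tfrac12p^k|\mX|\le|\mH|\le2p^k|\mX|,\qquad |\partial\mH|\le2p^{k-1}k|\mX|/q .
\]
Since $|\mX|\le2qn\Delta$, this gives
\begin{equation}\label{eq:host}
|\mH|\le(\sqrt q)^{(k-1)^2+1}n\le2^\Lambda n,\qquad |\mH|\ge\frac{\sqrt q}{16k}|\partial\mH| .
\end{equation}

We claim that every $d$-thick $\mF\subseteq\mH$ covers at least $n$ vertices of each class. The argument passes from small links to larger ones, as is usual for high-dimensional expanders (see, \emph{e.g.},~\cite{KKL}). Let $\tau$ be a face of $\mF$ that misses exactly the classes $a,a+1,\dots,a+j-1$, where $2\le j\le k$. If $j=k$, then $\tau=\emptyset$ and $a$ is arbitrary. Let $G_\tau$ be the regular bipartite graph formed by the pairs $(v,w)\in V_a\times V_{a+j-1}$ for which $\tau\cup\{v,w\}$ is a face of $\mX$. For $j<k$ this is the point--hyperplane incidence graph of $\mathbb F_q^{j+1}$, which has degree at least $q^{j-1}$ and second singular value $q^{(j-1)/2}$. So the ratio of the second singular value to the degree is at most $\mu_j=1/q$ for $3\le j<k$. By Lemma~\ref{lem:complex}(ii), it is at most $\mu_k=k/q$ for $j=k$.

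Let $A_\tau\subseteq V_a$ and $B_\tau\subseteq V_{a+j-1}$ be the sets of vertices that extend $\tau$ to a face of $\mF$. We show by induction on $j$ that both have density at least $\alpha_j$ in their sides of $G_\tau$, where
\[
\alpha_2=2k/q,\qquad \alpha_j=\alpha_{j-1}-\mu_j .
\]
For $j=2$ this holds because $\mF$ is $d$-thick and $\tau$ is not bad. Let $j\ge3$. For $v\in A_\tau$, the induction hypothesis for $\tau\cup\{v\}$ shows that at least an $\alpha_{j-1}$ fraction of the neighbors of $v$ in $G_\tau$ lie in $B_\tau$. The same holds with $A_\tau$ and $B_\tau$ interchanged. If the two densities are $\beta\le\beta'$, the expander mixing lemma gives
\[
\alpha_{j-1}\beta'\le\beta\beta'+\mu_j\sqrt{\beta\beta'}\le(\beta+\mu_j)\beta',
\]
and so $\beta\ge\alpha_j$. Since $\alpha_kN=3N/q\ge n$, the claim follows.

Finally, let $\mG\subseteq\mH$ have at least $|\mH|/r$ edges. By \eqref{eq:host} and the choice of $q$,
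\[
|\mG|\ge2^{37}k^9L^7|\partial\mG|=2^{35}k^4\Lambda^2d\,|\partial\mG| .
\]
All the hypotheses of Proposition~\ref{prop:path} hold, so $\mG$ contains $\Pn$. \qed

\section{Lower bounds}\label{sec:lower}

In this section $k\ge3$ and $n\ge2k$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $k$. Let $\ex(\mH)$ be the largest number of edges in a $\Pn$-free subgraph of $\mH$. We first show that if $\ex(\mH)$ is a small fraction of $|\mH|$, then $\mH$ is large. We pass to colorings at the end of the section.

Fix a nonempty $k$-partite $k$-graph $\mH$, and put
\[
m=|\mH|,\qquad \rho=\frac m{\ex(\mH)},\qquad \lambda=\min\{n,\log(2\rho)\},\qquad s=\Big\lfloor \frac nk\Big\rfloor-1\ge\frac n{3k}.
\]
A copy of $\Pn$ in $\mH$ has more than $s$ vertices in each class. For an edge $x$ and $A\subseteq[k]$, let $x_A$ be the face of $x$ of type $A$, and let $x_j$ be the vertex of $x$ in $V_j$. We abbreviate $A\cup\{j\}$ and $A\setminus\{j\}$ by $A+j$ and $A-j$. For $j\notin A$ define
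\[
g_j(A)=\frac{\deg(x_A)}{\deg(x_{A+j})},\qquad D_j=g_j([k]-j)=\deg(x_{[k]-j}).
\]
For disjoint $A,S\subseteq[k]$ and $i\in S$ define
\[
\kappa_i(A,S)=\frac{g_i(S-i)}{g_i((A\cup S)-i)},\qquad \kappa(A,S)=\max\Big\{1,\max_{i\in S}\kappa_i(A,S)\Big\}.
\]
All these quantities depend on $x$. For every $x$ and every ordering $j_1,\dots,j_k$ of $[k]$,
\begin{equation}\label{eq:chain}
m=\prod_{t=1}^kg_{j_t}(\{j_1,\dots,j_{t-1}\}).
\end{equation}

\subsection{Two ways to find a path-free subgraph}

In the first construction, an edge is labeled by a random face of type $A$ that is compatible with its face of type $S$. Conditionally independent copies of this kind also underlie the information inequality of Zhang and Yeung~\cite{ZY}. The labels are coordinated by correlated sampling~\cite{KT,LA}.

\begin{lem}\label{lem:label}
For all disjoint $A,S\subseteq[k]$ and all $j\in S$,
\[
\ex(\mH)\ge\frac1{2(k+1)}\sum_{x\in\mH}\frac{\min\{1,s/g_j(A)\}}{\kappa(A,S)} .
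\]
\end{lem}

\begin{proof}
Let $w$ range over the faces of type $A$, and let the $\xi_w$ be independent exponential variables with mean $1$. For a face $\sigma$ whose type is contained in $S$, consider the probability distribution $\pi_\sigma(w)=\deg(\sigma\cup w)/\deg(\sigma)$. Label $\sigma$ by the $w$ that minimizes $\xi_w/\pi_\sigma(w)$. Independently, for each $w$ sample $s$ uniformly random edges containing $w$, with repetition, and let $U_w$ be the set of their vertices in $V_j$.

Keep an edge $x$ if the faces $x_S$ and $x_{S-i}$, for $i\in S$, all have the same label $w$, and $x_j\in U_w$. Two kept edges that differ in just one class share one of these faces, so they have the same label. Hence a tight path of kept edges has at most $s$ vertices in $V_j$, and the kept subgraph is $\Pn$-free.

Let $\tau$ be a face of type $S$, and let $\sigma$ range over $\tau$ and its subsets of size $|S|-1$. If $\pi_\tau(w)>0$, then the probability that all these faces have label $w$ equals
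\[
\Big(\sum_{w'}\max_\sigma\frac{\pi_\sigma(w')}{\pi_\sigma(w)}\Big)^{-1}\ge\Big(\sum_\sigma\frac1{\pi_\sigma(w)}\Big)^{-1}\ge\frac{\min_\sigma\pi_\sigma(w)}{k+1}.
\]
Exactly $\deg(\tau)\pi_\tau(w)$ edges $x$ satisfy $x_S=\tau$ and $x_A=w$. For each of them,
\[
\min_\sigma\pi_\sigma(w)=\frac{\pi_\tau(w)}{\kappa(A,S)},\qquad \Pr(x_j\in U_w)\ge\tfrac12\min\{1,s/g_j(A)\}.
\]
When both events occur, all $\deg(\tau)$ edges containing $\tau$ are kept. Summing over $\tau$ and $w$ shows that the expected number of kept edges is at least the stated bound.
\end{proof}

The second construction supplies the logarithm. It adapts the random partition idea behind the lower bound in \eqref{eq:graph}, which is due to Beke, Li and Sahasrabudhe~\cite{BLS}. Note first that if we keep at most one edge on each panel of type $[k]-j$, then no $\Pn$ remains. Therefore, for every $D>0$,
\begin{equation}\label{eq:codeg}
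|\{x\in\mH:D_j\le D\}|\le Dm/\rho .
\end{equation}

\begin{lem}\label{lem:bins}
Let $j\in[k]$ and let $a$ be a positive integer. The set $\mE$ of edges with $g_j(\emptyset)\le2^{ka}\rho n$ and $D_j\le2^{-a}\rho\lambda$ has at most $40ka2^{-a}m$ elements.
\end{lem}

\begin{proof}
Put $D=\lfloor2^{-a}\rho\lambda\rfloor$ and $u=\lfloor\lambda/(10ka)\rfloor\le s$. By \eqref{eq:codeg} we may assume that $D\ge1$ and $u\ge1$. The edges of $\mE$ cover at most $2^{ka}\rho n$ vertices of $V_j$, since each such vertex has degree at least $m/(2^{ka}\rho n)$. Add dummy vertices to these to get a set $W$ of size $Rs\ge D$, where $R=\lceil3k2^{ka}\rho\rceil$. Partition $W$ uniformly at random into $R$ parts of size $s$.

We claim that a fixed $D$-set $Y\subseteq W$ has at least $u$ elements in some part with probability at least $\frac12$. Fill the first $J=\lceil\sqrt{2\rho}\,\rceil\le R$ parts in turn, one element at a time, and stop as soon as a part has $u$ elements of $Y$. Since $u\ge1$ we have $2^a\le\sqrt{2\rho}$, and so $D\ge\lambda\sqrt{2\rho}/4\ge2Ju$. Thus, until we stop, each new element lies in $Y$ with conditional probability at least $D/(2Rs)$. Take $u$ disjoint groups of $\lfloor s/u\rfloor$ places in a part, and ask for an element of $Y$ in each group. This shows that a part succeeds, given that the earlier parts failed, with probability at least
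\[
\Big(\frac12\min\Big\{1,\frac D{4Ru}\Big\}\Big)^u\ge\Big(\frac{2^{-(k+1)a}}{64k}\Big)^u\ge2^{-5kau}\ge2^{-\lambda/2}\ge\frac1J .
\]
The claim follows. By symmetry, passing to a random subset of $Y$ shows that for any $t$-set with $t\le D$, the largest intersection with a part has expected size at least $tu/(2D)$.

Each panel of type $[k]-j$ lies in at most $D$ edges of $\mE$. For each such panel, choose the part that meets the most of these edges, and keep only the edges that meet it. Two kept edges that differ in just one class meet the same part, so the kept subgraph is $\Pn$-free. Hence $m/\rho\ge|\mE|u/(2D)$. The lemma follows because $u\ge\lambda/(20ka)$.
\end{proof}

\subsection{Counting the edges}

\begin{prop}\label{prop:density}
If $\rho\ge\rho_0(k)$, then
\begin{enumerate}[(i)]
\item $m\gtrsim\rho^k(\min\{n,\rho\}\lambda)^{k/2}$;
\item $m\gtrsim\min\{\rho^3(n\lambda)^{3/2},\rho^4n\}$ if $k=3$;
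\item $m\gtrsim\min\{\rho^{\gamma_k}n,\rho^{k-1}n^2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For an edge $x$ let $K=\max\{1,\max_ig_i(\emptyset)/(\rho n)\}$. We first find a single edge $x$ such that for all $j$
\begin{align}
g_j(B)&\lesssim g_j(A)&&\text{whenever }A\subseteq B\subseteq[k]-j,\label{eq:a}\\
\rho&\lesssim\kappa(A,S)\max\{1,g_j(A)/n\}&&\text{whenever }A\cap S=\emptyset\text{ and }j\in S,\label{eq:b}\\
D_j&\gtrsim\max\{\rho,\ \rho\lambda K^{-1/k}\}.\label{eq:c}
\end{align}
The number of these inequalities depends only on $k$. So it is enough to check that each fails for an arbitrarily small fraction of the edges when its implied constant is large.

Grouping the edges by $x_B$ and $x_j$ shows that the average of $g_j(B)/g_j(A)$ is at most $1$, so Markov's inequality handles \eqref{eq:a}. Lemma~\ref{lem:label} and Markov's inequality handle \eqref{eq:b}, and \eqref{eq:codeg} handles $D_j\gtrsim\rho$. For the last bound, discard the sets $\mE$ of Lemma~\ref{lem:bins} for all $a\ge a_0$, where $a_0$ is a large constant. Every remaining edge has $D_j>2^{-a}\rho\lambda$ for $a=\max\{a_0,\lceil\frac1k\log K\rceil\}$, as required.

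Fix such an edge $x$. Since $\kappa(\emptyset,S)=1$ and $\rho$ is large, \eqref{eq:b} gives the first of the following bounds, while \eqref{eq:a} and \eqref{eq:c} give the second:
\begin{equation}\label{eq:basic}
g_j(\emptyset)\gtrsim\rho n,\qquad g_j(A)\gtrsim D_j\gtrsim\rho\quad\text{for all }A\not\ni j .
\end{equation}

(i) Put $\nu=\min\{n,\rho\}$. We construct an ordering $j_1,\dots,j_k$, writing $A_t=\{j_1,\dots,j_{t-1}\}$ and $S_t=[k]\setminus A_t$. Let $j_1$ maximize $g_j(\emptyset)$. Then
\[
g_{j_1}(A_1)\,g_{j_1}(S_1-j_1)\gtrsim K\rho nD_{j_1}.
\]
For $t\ge2$, let $j=j_t\in S_t$ maximize $\kappa_j(A_t,S_t)=g_j(S_t-j)/D_j$. By \eqref{eq:basic} we have $\kappa(A_t,S_t)\lesssim g_j(S_t-j)/D_j$ and $\max\{1,g_j(A_t)/n\}\lesssim g_j(A_t)/\nu$. So \eqref{eq:b} gives
\begin{equation}\label{eq:pair}
g_{j_t}(A_t)\,g_{j_t}(S_t-j_t)\gtrsim\rho\nu D_{j_t}.
\end{equation}
Now apply \eqref{eq:chain} to this ordering and to its reverse. By \eqref{eq:c},
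\[
m^2=\prod_{t=1}^kg_{j_t}(A_t)\,g_{j_t}(S_t-j_t)\gtrsim K(\rho\nu)^k\prod_{j=1}^kD_j\gtrsim(\rho^2\nu\lambda)^k .
\]

(ii) Use the same ordering. For $t=3$, \eqref{eq:pair} holds with $n$ in place of $\nu$, by \eqref{eq:basic}. If $g_{j_2}(A_2)\ge n$, then this is also true for $t=2$, and we get $m^2\gtrsim(\rho^2n\lambda)^3$. Otherwise \eqref{eq:b} gives $g_{j_2}(\{j_3\})\gtrsim\rho D_{j_2}\gtrsim\rho^2$, and then
\[
m=g_{j_3}(\emptyset)\,g_{j_2}(\{j_3\})\,D_{j_1}\gtrsim\rho^4n .
\]

(iii) If $g_j(\{a\})>n$ for some $j\ne a$, then \eqref{eq:chain} and \eqref{eq:basic} give $m\gtrsim\rho n\cdot n\cdot\rho^{k-2}$. So assume otherwise, and fix $a\in[k]$. By \eqref{eq:b}, every nonempty $S\not\ni a$ contains an $i$ with
\[
\frac{g_a(S-i)}{g_a(S)}=\kappa_i(\{a\},S)\gtrsim\rho .
\]
Start with $S=[k]-a$ and remove such elements one at a time. We obtain sets $\{a\}=T_1(a)\subset\dots\subset T_k(a)=[k]$ with
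\[
|T_t(a)|=t,\qquad g_a([k]\setminus T_t(a))\gtrsim\rho^t .
\]
Given an ordering of $[k]$, let $t(a)$ be the largest $t$ such that $a$ is the first element of $T_t(a)$. In a random ordering, $t(a)$ has mean $1+\frac12+\dots+\frac1k$. So some ordering has $\sum_at(a)\ge k+\gamma_k-1$, and we use it in \eqref{eq:chain}. Its first element $a$ has $t(a)=k$ and contributes $g_a(\emptyset)\gtrsim\rho n$. The predecessors of any other $a$ lie outside $T_{t(a)}(a)$, so by \eqref{eq:a} it contributes a factor $\gtrsim\rho^{t(a)}$. Hence $m\gtrsim\rho^{\gamma_k}n$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:lower} and of the lower bounds in Theorem~\ref{thm:many}.}
Let $G(\rho)$ be one of the three right-hand sides in Proposition~\ref{prop:density}, viewed as a function of $\rho\ge1$. It suffices to prove that $\eR_r(\Pn)\gtrsim G(r)$. The function $G$ is increasing, $G(1)\le n$, and $G(\rho)/\rho^B$ is decreasing for some $B=B(k)\ge1$.

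There is a constant $c=c(k)>0$ such that every $k$-graph $\mH$ containing $\Pn$, whether $k$-partite or not, satisfies
\begin{equation}\label{eq:all}
|\mH|\ge c\,G\big(|\mH|/\ex(\mH)\big).
\end{equation}
If $|\mH|/\ex(\mH)\le e^k\rho_0$, this follows from $|\mH|\ge n/2$. Otherwise apply Proposition~\ref{prop:density} to a $k$-partite subgraph with at least $e^{-k}|\mH|$ edges.

Let $\mH_0\to_r\Pn$, and obtain $\mH_{t+1}$ from $\mH_t$ by deleting a largest $\Pn$-free subgraph. Then $\mH_0,\dots,\mH_{r-1}$ all contain $\Pn$. Put $R=\max\{1,r/B\}$ and suppose that $|\mH_0|<cG(R)$. Let
\[
\rho_t=\frac{|\mH_t|}{\ex(\mH_t)},\qquad z_t=R\Big(\frac{|\mH_t|}{cG(R)}\Big)^{1/B}.
\]
For $t<r$, \eqref{eq:all} gives $1\le\rho_t<R$, so that $R=r/B$. It also gives $|\mH_t|\ge cG(R)(\rho_t/R)^B$, that is, $z_t\ge\rho_t$. Hence
\[
z_{t+1}=z_t(1-1/\rho_t)^{1/B}\le z_t-\frac{z_t}{B\rho_t}\le z_t-\frac1B .
\]
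It follows that $z_r<R-r/B=0$, which is impossible. Therefore $|\mH_0|\ge cG(R)\gtrsim G(r)$. \qed

\section{Many colors}\label{sec:many}

It remains to prove the upper bound in Theorem~\ref{thm:many}. We use the host of Lu and Wang~\cite{LW} and a form of the search procedure from~\cite{DLMR}. Since \eqref{eq:LW} is stated only for $n$ large in terms of $r$, we include a proof that is uniform in both parameters.

\bigskip\noindent
{\bf Proof of the upper bound in Theorem~\ref{thm:many}.}
Let $\ell=\min\{n,\log(rn)\}$. We show that $\eR_r(\Pn)=O_k(r^k(n\ell)^{k/2})$ for all $n\ge2k$ and $r\ge2$. This suffices because $\log(rn)\le3\log r$ for $n\le r^2$.

Let $C=C(k)$ be a large integer, and put $N=C^2rn$, $p=\sqrt{\ell/n}$ and $d=C\ell$. Take classes $V_1,\dots,V_k$ of size $N$, and join each pair of vertices in cyclically consecutive classes independently with probability $p$. The edges of $\mH$ are the vertex sets of the cycles $v_1\dots v_k$ with $v_i\in V_i$. The mean of $|\mH|$ is
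\[
\mu=(Np)^k=C^{2k}r^k(n\ell)^{k/2}.
\]
Two such cycles share at least as many vertices as pairs, so the variance of $|\mH|$ is at most $2^k\mu^2/(Np)\le2^k\mu^2/C^2$. The mean of $|\partial\mH|$ is at most $kN^{k-1}p^{k-2}=k\mu/(Crd)$. So with probability at least $\frac34$,
\[
rd\,|\partial\mH|<|\mH|\le2\mu .
\]
In that case, by \eqref{eq:peel}, every $r$-coloring of $\mH$ has a monochromatic $d$-thick subgraph $\mF$. If $d\ge n$, we find $\Pn$ in $\mF$ greedily. So assume that $d<n$, and hence that $\ell=\log(rn)$.

For $1\le t\le n$, a \emph{$t$-obstruction} consists of an index $j$, a set $U\subseteq V_j$ of size $2k^2t$, and $t$ disjoint panels of type $[k]-j$, each forming an edge with at least $d$ vertices of $U$. For a fixed choice of the vertices involved, the number of such edges is dominated by $\mathrm{Bin}(2k^2t^2,p^2)$. So the probability that there is an obstruction is at most
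\[
\sum_{t=1}^nkN^{3k^2t}\Big(\frac{2ek^2tp^2}d\Big)^{dt}\le\sum_{t\ge1}k\big(N^{3k^2}2^{-C\ell}\big)^t<\frac14 .
\]
We may therefore assume that there is none.

Start with an edge of $\mF$ as a tight path, and repeat the following step. If the last $k-1$ vertices of the path form an edge of $\mF$ with a vertex that has never been used, append that vertex. Otherwise remove these $k-1$ vertices, which form a panel of $\mF$, and set them aside. Stop when the path has $n$ vertices, or has fewer than $k-1$ vertices, or when $n$ panels have been set aside.

Suppose that the path does not reach $n$ vertices. Then we have set aside $T$ disjoint panels, where $1\le T\le n$, and have used at most $2kT$ vertices. Each of these panels forms an edge with at least $d$ used vertices. At least $t=\lceil T/k\rceil$ of them have the same type, and they give a $t$-obstruction. This contradiction shows that $\mH\to_r\Pn$. \qed

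\end{document}
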